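\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\bE{{\bf E}}
\def\bP{{\bf P}}
\def\bz{{\bf z}}

\begin{document}

\title{On the Discrepancy of Halton--Niederreiter Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_1,\dots,q_l$ be distinct primes, $l\ge2$, and let $D_N$ be the discrepancy of a sequence whose $i$-th block of coordinates is a $d_i$-dimensional digital sequence in base $q_i$. We prove that if $d_i\ge2$, then for every choice of the generating matrices
\[
 ND_N\ge N^{c_0/\log q_i}\qquad\text{for infinitely many } N,
\]
with an absolute constant $c_0>0$. Hence digital sequences in different bases can be combined into a low discrepancy sequence only when each base supplies a single coordinate, as in Halton's construction. We also answer, up to powers of $\log N$, Larcher's question on the discrepancy of almost all such sequences. The answer is the mean correlation of random Walsh functions, and it does not depend on the $d_i$. It lies between two powers of $N$ whose exponents, for fixed $l$, have order $\log\log(3q)/\log q$, where $q=\min q_i$.
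\end{abstract}

\section{Introduction}

The {\bf discrepancy} of a sequence $(\bz_n)_{n\ge0}$ in $[0,1)^d$ is
\[
 D_N=\sup_B\Big|\frac{\#\{0\le n<N \;|\; \bz_n\in B\}}{N}-{\rm vol}(B)\Big|,
\]
where $B$ runs over the boxes $[a_1,b_1)\times\dots\times[a_d,b_d)\subset[0,1)^d$. We put
\[
 \Delta(N)=\max_{1\le N'\le N}N'D_{N'}.
\]
One speaks of a {\it low discrepancy sequence} (l.d.s.) when $\Delta(N)=O(\log^dN)$.

Let $q$ be a prime. We identify $n=\sum_{j\ge0}n_jq^j$ with its digit vector $(n_0,n_1,\dots)$ over $\FF_q=\{0,\dots,q-1\}$. For a row $c=(c_0,c_1,\dots)$ over $\FF_q$, let $\langle c,n\rangle=\sum_jc_jn_j\in\FF_q$. An infinite matrix with rows $c^{(1)},c^{(2)},\dots$ generates the numbers
\begin{equation}\label{I1}
 x_n=\sum_{k\ge1}\langle c^{(k)},n\rangle\,q^{-k},\qquad n=0,1,2,\dots\;.
\end{equation}
We make the customary assumption that no expansion \eqref{I1} ends in an infinite string of digits $q-1$. Several matrices, one for each coordinate, generate a {\it digital sequence in base $q$}.

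Let $q_1,\dots,q_l$ be distinct primes and let $d=d_1+\dots+d_l$, $d_i\ge1$. A {\bf Halton--Niederreiter sequence} is a sequence
\[
 \bz_n=(\bz_n^{(1)},\dots,\bz_n^{(l)})\in[0,1)^d,
\]
where $(\bz_n^{(i)})_{n\ge0}$ is a $d_i$-dimensional digital sequence in base $q_i$. This class contains the two classical families of l.d.s. For $d_1=\dots=d_l=1$, the unit matrices give Halton's sequence [Ha]. For $l=1$, suitable matrices give the sequences of Sobol', Faure and Niederreiter, the last of which exist in every prime base and every dimension (see [Ni, Chapter 4]).

A Halton--Niederreiter sequence is uniformly distributed if and only if its $l$ components are (see [HKLP], [Hof]). Its discrepancy was studied by Hofer and Larcher [HL]. Examples show that it need not be an l.d.s.\ even when all its components are (see [La, \S2]). The prototype of this effect is Newman's theorem [Ne] on the binary digits of the multiples of three. To our knowledge, such lower bounds were known only for special matrices. This left open whether a good choice of matrices gives an l.d.s.\ for parameters other than the two classical ones. The answer is negative.

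\bigskip\noindent
{\bf Theorem 1.} {\it There is an absolute constant $c_0>0$ with the following property. Let $l\ge2$ and let $d_i\ge2$ for some $i$. Then, for every choice of the generating matrices,
\[
 \Delta(N)\ge N^{c_0/\log q_i}\qquad\text{for all sufficiently large } N.
\]
In particular, $ND_N\ge N^{c_0/\log q_i}$ for infinitely many $N$.}

\bigskip\noindent
{\bf Corollary.} {\it A Halton--Niederreiter l.d.s.\ with given bases $q_1,\dots,q_l$ and dimensions $d_1,\dots,d_l$ exists if and only if $l=1$ or $d_1=\dots=d_l=1$.}

\bigskip
Now let the entries of all the matrices be independent and uniformly distributed. In [La, Open Problem 5], Larcher asked for $f$ as large as possible and $g$ as small as possible such that $D_N=\Omega(f(N))$ and $D_N=O(g(N))$ almost surely. For $l=1$, the order is $N^{-1}\log^dN$ up to powers of $\log\log N$, by results of Larcher and of Larcher and Pillichshammer (see [La, \S2]).

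Let $e(u)=\exp(2\pi\sqrt{-1}\,u)$, and let $w_c(n)=e(\langle c,n\rangle/q)$ be the {\it Walsh function} of a row $c$ over $\FF_q$. For $\emptyset\ne S\subset\{1,\dots,l\}$ and rows $c^{[i]}$ over $\FF_{q_i}$ $(i\in S)$, we define
\begin{equation}\label{I2}
 T_N\big((c^{[i]})_{i\in S}\big)=\max_{1\le N'\le N}\Big|\sum_{n<N'}\prod_{i\in S}w_{c^{[i]}}(n)\Big|,
 \qquad M(N)=\max_S\,\bE\,T_N.
\end{equation}
The expectation is over independent uniformly distributed rows. Thus $M(N)$ is given by finite averages, and it depends only on $N$ and the bases.

\bigskip\noindent
{\bf Theorem 2.} {\it For almost all Halton--Niederreiter sequences and all sufficiently large $N$,
\[
 M(N)(\log N)^{-3l}\ll\Delta(N)\ll M(N)(\log N)^{d+2}.
\]}

So both functions in Larcher's problem can be taken equal to $M(N)/N$, up to powers of $\log N$. To describe the growth of $M(N)$, let
\[
 \varphi_q(u)=\frac1q\sum_{a=0}^{q-1}\Big|\sum_{n=0}^{q-1}e\big(n(u+a/q)\big)\Big|,\qquad
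 \kappa(q)=\int_0^1\frac{\log\varphi_q(u)}{\log q}\,du,
\]
and let $\omega(q)=\log(2+\log q)/\log q$. By Lemma 8, $\kappa(q)>0$, and $\kappa(q)\sim\omega(q)\sim\log\log q/\log q$ as $q\to\infty$.

\bigskip\noindent
{\bf Theorem 3.} {\it Let $l\ge2$, and let $\beta$ be any limit point of $\log M(N)/\log N$. Then, for all $i\ne j$,
\[
 \max\Big(\frac{\kappa(q_i)}2,\;\kappa(q_i)-\omega(q_j)\Big)\;\le\;\beta\;\le\;
 \min\Big(\frac12,\;\omega(q_1)+\dots+\omega(q_l)\Big).
\]}

Let $l$ be fixed and let $q$ be the least base. Then $\beta$ has the exact order $\log\log(3q)/\log q$. If $q\to\infty$ and $\log q_j/\log q\to\infty$ for the other bases, then $\beta\sim\log\log q/\log q$. If $q=2$, then $0.17<\beta\le1/2$. We do not find the exact value of $\beta$ for given bases, nor do we prove that there is only one limit point.

Theorems 2 and 3 show that the exponent in Theorem 1 has the best possible dependence on $q_i$, up to a factor of order $\log\log(3q_i)$. Theorem 1 applies in particular to matrices with finite rows. Hence, when some $d_i\ge2$, it gives a lower bound of power type in [La, Open Problem 6] for every choice of the measure.

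The paper is organized as follows. Lemma 1 bounds the discrepancy from below by exponential sums over a box in one base $q$, averaged against the spectral measure of a Walsh function in another base $p$. In \S2.2 we show that most frequencies in this spectrum have non-degenerate expansions in base $q$. In \S2.3 we use two coordinates in base $q$ to find a box whose linear code has many disjoint, nearly complete information sets. The main step is Lemma 5, which shows that the exponential sums over such a code are exponentially large. Theorem 1 is deduced in \S2.5. Theorems 2 and 3 are proved in \S2.6 and \S2.7.

\section{Proofs of the Theorems}

{\bf 2.1. Beginning of the proof. Fourier expansions.}

\medskip
We write $\|u\|$ for the distance from $u$ to $\ZZ$. Intervals of indices and of digit positions consist of integers. Let
\[
 g_q(u)=\frac1q\sum_{n=0}^{q-1}e(nu).
\]
Then $\varphi_q(u)=\sum_a|g_q(u+a/q)|$, and
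\begin{equation}\label{B1}
 \sum_{a=0}^{q-1}|g_q(u+a/q)|^2=1,\qquad
 |g_q(u)|=\frac{|\sin\pi qu|}{q|\sin\pi u|}\ge\frac{2\|qu\|}{q}.
\end{equation}
Moreover $|g_q(u)|\le1$, with equality only for $u\in\ZZ$. We identify $[0,q^m)$ with $\FF_q^m$. Summing digit by digit, we get the Walsh expansion
\begin{equation}\label{B2}
 e(n\theta)=\sum_{c\in\FF_q^m}\alpha_c(\theta)w_c(n)\quad(0\le n<q^m),\qquad
 \alpha_c(\theta)=\prod_{j<m}g_q(q^j\theta-c_j/q).
\end{equation}
Let $p\ne q$ be a prime, and let $v=w_{c'}$ be a Walsh function in base $p$. The function $v_L(n)=v(n\bmod p^L)$ has the Fourier expansion
\begin{equation}\label{B3}
 v_L(n)=\sum_{b\bmod p^L}\hat v_L(b)\,e(bn/p^L),\qquad
 \hat v_L(b)=\prod_{j<L}g_p\big(c'_j/p-p^jb/p^L\big).
\end{equation}
By Parseval's identity, $\nu(b)=|\hat v_L(b)|^2$ is a probability measure on $\ZZ/p^L\ZZ$. For Halton's sequence, Fourier expansions modulo prime powers are combined with the Chinese Remainder Theorem and with an average over the starting point in [Le, Lemmas 1 and 3]. We need the following form of such an average.

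\bigskip\noindent
{\bf Lemma 1.} {\it Let $q^m\le p^L$, and let $f$ be a complex function on $[0,q^m)$. Suppose that
\[
 \Big|\sum_{n\in I}f(n)\,v(yq^m+n)\Big|\le X
\]
for all $y\in[0,p^L)$ and all intervals $I\subset[0,q^m)$. Then
\[
 \sum_{b\bmod p^L}\nu(b)\Big|\sum_{n<q^m}f(n)\,e(nb/p^L)\Big|^2\le4X^2.
\]}

\noindent
{\bf Proof.} The ratio $v/v_L$ is a constant of modulus one on each interval $[zp^L,(z+1)p^L)$. The interval $[yq^m,(y+1)q^m)$ meets at most two of these. Therefore
\[
 2X\ge\Big|\sum_{n<q^m}f(n)v_L(yq^m+n)\Big|
 =\Big|\sum_b\hat v_L(b)\,e\Big(\frac{byq^m}{p^L}\Big)\sum_{n<q^m}f(n)\,e\Big(\frac{nb}{p^L}\Big)\Big|.
\]
The numbers $yq^m$ form a complete system of residues modulo $p^L$. It remains to square and to average over $y$. \qed

\bigskip\noindent
{\bf 2.2. The frequencies of $v$ in base $q$.}

\medskip
The proof of the next lemma adapts an argument of Host [Hos].

\bigskip\noindent
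{\bf Lemma 2.} {\it There are constants $\rho=\rho(p)<1$ and $C_h=C_h(p,q)$ with the following property. Let at least $R$ of the entries $c'_0,\dots,c'_{K-1}$ be nonzero, and let $L\ge K$. Then, for all integers $h\ne0$ and all sets $I\subset[0,m)$,
\begin{equation}\label{H1}
 \sum_b\nu(b)\Big|\sum_{j\in I}e(hq^{j+1}b/p^L)\Big|^2\le\rho^{R-1}\,|I|\,(C_hm+p^K).
\end{equation}
Moreover,
\begin{equation}\label{H2}
 \nu\big\{b \;\big|\; \|q^mb/p^L\|<1/(2p^K)\big\}\le\rho^{R-1}.
\end{equation}}

\noindent
{\bf Proof.} Write $\nu=\nu_1\nu_2$, where $\nu_1$ comes from the factors with $j<K$ in \eqref{B3}. The function $\nu_2(b)$ depends only on $b\bmod p^{L-K}$, and its sum over these residues is $1$ by Parseval's identity.

Let $a,a'\in\FF_p$, $a'\ne0$. The numbers $a/p-u$ and $a'/p-pu$ cannot both be integers. By compactness,
\[
 |g_p(a/p-u)\,g_p(a'/p-pu)|\le\rho<1
\]
for all such $a,a'$ and all $u$. This applies to at least $R-1$ pairs $(j-1,j)$ with $1\le j<K$, and each index lies in at most two pairs. Hence $\nu_1\le\rho^{R-1}$. It follows that, for every $1$-periodic function $G\ge0$,
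\begin{equation}\label{H3}
 \sum_b\nu(b)\,G(b/p^L)\le\rho^{R-1}\sup_\theta\sum_{a\bmod p^K}G(\theta+a/p^K).
\end{equation}

For $G(\theta)=|\sum_{j\in I}e(hq^{j+1}\theta)|^2$, the last sum is at most
\[
 p^K\,\#\{(j,j')\in I^2 \;|\; hq^j\equiv hq^{j'}\bmod p^K\}.
\]
The multiplicative order of $q$ modulo $p^k$ is $\gg_{p,q}p^k$. So this congruence means that $j\equiv j'$ modulo an integer which is at least $p^K/C_h$. This gives \eqref{H1}.

The $p^K$ points $q^m(\theta+a/p^K)$ are equally spaced modulo $1$. At most one of them is at distance less than $1/(2p^K)$ from $0$. So \eqref{H3} also gives \eqref{H2}. \qed

\bigskip
For $0<\gamma<1/2$, let $\psi_\gamma(u)=\max(\|u\|,\gamma)^{-1/2}$.

\bigskip\noindent
{\bf Lemma 3.} {\it Given $p,q,\gamma$ and positive integers $H,t$, there exists $R$ with the following property. Let at least $R$ of the entries $c'_0,\dots,c'_{K-1}$ be nonzero, and let $L\ge K$, $m\ge p^K$. Let each of the sets $I_0,\dots,I_t\subset[0,m)$ have at least $m/(2H)$ elements. Then, for a set of $b$ of $\nu$-measure at least $1/2$, the number $\theta=b/p^L$ satisfies $\|q^m\theta\|\ge1/(2p^K)$ and
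\begin{equation}\label{H4}
 \sum_{j\in I_\tau}\psi_\gamma(q^{j+1}\theta)\le4|I_\tau|,\qquad\tau=0,\dots,t.
\end{equation}}

\noindent
{\bf Proof.} The function $\psi_\gamma$ is continuous, and its mean is at most $2\sqrt2<3$. Choose a real trigonometric polynomial $\sum_ha_he(hu)\ge\psi_\gamma(u)$ with $a_0\le3$. If \eqref{H4} fails for $I=I_\tau$, then
\[
 \sum_{h\ne0}|a_h|\,\Big|\sum_{j\in I}e(hq^{j+1}\theta)\Big|>|I|.
\]
By Markov's inequality, the Cauchy--Schwarz inequality and \eqref{H1}, the measure of such $b$ is at most
\[
 \sum_{h\ne0}|a_h|\,\big(2H(C_h+1)\rho^{R-1}\big)^{1/2}.
\]
This finite sum does not depend on $K,L,m$, and it tends to $0$ as $R\to\infty$. Together with \eqref{H2}, this proves the lemma. \qed

\bigskip\noindent
{\bf 2.3. Choice of the box.}

\medskip
We fix the absolute constants
\begin{equation}\label{C1}
 \delta=10^{-3},\qquad\eta=(\delta/8)^2,\qquad t=4/\eta^2,\qquad\varepsilon=3t/Q,\qquad H=Q^t,
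\end{equation}
where the integer $Q$ is so large that
\begin{equation}\label{C2}
 \varepsilon\le\delta/2,\qquad8\varepsilon\log(2H/\varepsilon)\le1/20.
\end{equation}
Then we fix $\gamma=\gamma(q)\in(0,\eta]$ so small that
\begin{equation}\label{C3}
 4\sqrt\gamma\,H\le\varepsilon,\qquad8\sqrt\gamma\,H\log(q^2/\gamma)\le1/20.
\end{equation}

For a subspace $V\subset\FF_q^m$ and $j\in[0,m)$, let $\lambda_j$ be the linear form $n\mapsto n_j$ on $V$. We call $I\subset[0,m)$ {\it independent for $V$} if the forms $\lambda_j$ $(j\in I)$ are linearly independent.

Consider two generating matrices in base $q$. Let $V(k_1,k_2;m)$ be the space of those $n\in\FF_q^m$ which are annihilated by the first $k_1$ rows of the first matrix and by the first $k_2$ rows of the second.

\bigskip\noindent
{\bf Lemma 4.} {\it Let $E\ge1$ be an integer, let $m=HE$, and suppose that
\begin{equation}\label{C4}
 \dim V(k_1,k_2;k_1+k_2)\le E/Q\qquad\text{whenever }\;k_1+k_2\le m.
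\end{equation}
Then some space $V=V(k_1,k_2;m)$ of dimension $r\ge E$ has $t$ disjoint independent sets, each with at least $(1-\varepsilon)r$ elements.}

\medskip\noindent
{\bf Proof.} For $0\le a<H$, let $V_a=V(aE,(H-1-a)E;m)$. Then $\dim V_a\ge E$. The intervals
\[
 A_\tau=[m-Q^\tau E,\;m-Q^{\tau-1}E),\qquad\tau=1,\dots,t,
\]
are disjoint subsets of $[0,m)$. Let $Z_{a,\tau}$ be the space of the vectors of $V_a$ which vanish on $A_\tau$.

Fix $\tau$ and put $D=Q^\tau$. Consider a block of indices $a\in[a_0,a_0+D)\subset[0,H)$, and let $Z=\sum_aZ_{a,\tau}$, the sum being over this block. We have
\[
 Z_{a,\tau}\cap\sum_{a'>a}Z_{a',\tau}\;\subset\;V\big((a+1)E,(H-1-a)E;m\big).
\]
By \eqref{C4}, the last space has dimension at most $E/Q$. Hence
\[
 \sum_a\dim Z_{a,\tau}\le\dim Z+DE/Q.
\]
If a vector of $Z$ vanishes on the highest $DE/Q$ positions, then it is supported in $[0,m-DE)$, and so it lies in $V(a_0E,(H-a_0-D)E;m-DE)$. Using \eqref{C4} again, we get $\dim Z\le DE/Q+E/Q$. Thus
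\[
 \sum_{a_0\le a<a_0+D}\dim Z_{a,\tau}\le3DE/Q.
\]
We divide $[0,H)$ into $H/D$ such blocks, and sum over the blocks and over $\tau$. It follows that $\sum_\tau\dim Z_{a,\tau}\le3tE/Q=\varepsilon E$ for some $a$.

Take $V=V_a$. The forms $\lambda_j$ $(j\in A_\tau)$ have rank $r-\dim Z_{a,\tau}\ge(1-\varepsilon)r$. So each $A_\tau$ contains an independent set of the required size. \qed

\bigskip\noindent
{\bf 2.4. Lower bound for the mean square of the exponential sums.}

\bigskip\noindent
{\bf Lemma 5.} {\it Let $V\subset\FF_q^m$ have dimension $r\ge m/H$. Let $I_1,\dots,I_t$ be disjoint independent sets for $V$ with $|I_\tau|\ge(1-\varepsilon)r$, and let $I_0=[0,m)$. If $\theta$ satisfies \eqref{H4}, then
\begin{equation}\label{L0}
 q^{-m}\sum_{x\in\FF_q^m}\Big|\sum_{n\in x+V}e(n\theta)\Big|^2\;\ge\;\|q^m\theta\|^2\exp(r/3).
\end{equation}
Here $x+V$ is a coset in $\FF_q^m$, regarded as a set of integers.}

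\medskip\noindent
{\bf Proof.} Let $\xi_0,\dots,\xi_{m-1}$ be independent random elements of $\FF_q$ with
\[
 \bP(\xi_j=a)=|g_q(q^j\theta-a/q)|^2.
\]
By \eqref{B2}, the inner sum in \eqref{L0} equals $q^r\sum_{c\in V^\perp}\alpha_c(\theta)w_c(x)$. By orthogonality, the left side of \eqref{L0} is
\begin{equation}\label{L1}
 q^{2r}\,\bP\Big(\sum_{j<m}\xi_j\lambda_j=0\Big).
\end{equation}
Let $y_j=\|q^{j+1}\theta\|$ and $J=\{j\in[0,m) \;|\; y_j<\gamma\}$. From \eqref{H4} with $\tau=0$ and from \eqref{C3}, we get
\begin{equation}\label{L2}
 |J|\le4\sqrt\gamma\,m\le4\sqrt\gamma\,Hr\le\varepsilon r.
\end{equation}

\textsf{The positions in $J$.} Let $[j_0,j_1]$ be a maximal interval in $J$, with $s$ elements. Then
\[
 \prod_{j=j_0}^{j_1}\bP(\xi_j=0)=q^{-2s}\Big|\sum_{n<q^s}e(nq^{j_0}\theta)\Big|^2\ge q^{-2s}y_{j_1}^2.
\]
If $j_1<m-1$, then $y_{j_1}\ge y_{j_1+1}/q\ge\gamma/q$. If $j_1=m-1$, then $y_{j_1}=\|q^m\theta\|$. By \eqref{L2} and \eqref{C3},
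\begin{equation}\label{L3}
 \bP(\xi_j=0\text{ for all }j\in J)\ge\|q^m\theta\|^2(\gamma/q^2)^{2|J|}\ge\|q^m\theta\|^2\exp(-r/20).
\end{equation}

\textsf{Marking the other positions.} By \eqref{B1}, $\bP(\xi_j=a)\ge4y_j^2/q^2$ for every $a$. So we can generate the $\xi_j$ $(j\notin J)$ as follows. Position $j$ receives a red mark and a blue mark, each with probability $y_j^2/q$, all marks being independent. If $j$ has a mark, then $\xi_j$ is uniform on $\FF_q$. This uses a mass of at most $2y_j^2/q^2$ at each value. If $j$ has no mark, then $\xi_j$ is drawn from the normalized remaining mass.

Let $U$ be the span of the $\lambda_j$ $(j\notin J)$, and let $\mathcal A$ be the event that the marked forms span $U$. For any marks in $\mathcal A$, the conditional distribution of $\sum_{j\notin J}\xi_j\lambda_j$ is uniform on $U$. Hence
\begin{equation}\label{L4}
 \bP\Big(\sum_{j\notin J}\xi_j\lambda_j=0\Big)\ge q^{-r}\,\bP(\mathcal A).
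\end{equation}

\textsf{The red marks.} Let $r_0=\lceil(1-\delta)r\rceil$ and $I'_\tau=\{j\in I_\tau \;|\; y_j\ge\eta\}$ for $1\le\tau\le t$. These sets do not meet $J$. By \eqref{H4}, we have $|I_\tau\setminus I'_\tau|\le4\sqrt\eta\,r=\delta r/2$. Therefore $|I'_\tau|\ge r_0$.

Let $U_\tau$ be the span of the red forms in $I'_1\cup\dots\cup I'_\tau$, with $U_0=0$, and let $Y_\tau=\max(0,r_0-\dim U_\tau)$. Fix the red marks in $I'_1,\dots,I'_\tau$. The set $I'_{\tau+1}$ contains $Y_\tau$ positions whose forms are linearly independent modulo $U_\tau$. Each of them is red with probability at least $\sigma=\eta^2/q$, independently of the others. So, for $0\le z\le1$, the conditional expectation of $z^{Y_{\tau+1}}$ is at least $(\sigma+(1-\sigma)z)^{Y_\tau}$. Applying this $t$ times, starting from $z=0$, we obtain
\begin{equation}\label{L5}
 \bP(Y_t=0)\ge\big(1-(1-\sigma)^t\big)^{r_0}\ge\big(1-\exp(-4/q)\big)^{r_0}\ge q^{-r_0}\exp(r_0/2).
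\end{equation}
In the last step we used $q(1-\exp(-4/q))\ge2(1-\exp(-2))>\exp(1/2)$.

\textsf{The blue marks.} Fix red marks for which $Y_t=0$. Choose a minimal set $B_1\subset I_1\setminus J$ whose forms, together with $U_t$, span all $\lambda_j$ $(j\in I_1\setminus J)$. Then choose a minimal set $B_2\subset I_0\setminus J$ which completes the span to $U$. These sets are disjoint. Using \eqref{L2}, we have
\[
 |B_1|+|B_2|\le r-r_0\le\delta r,\qquad|B_2|\le r-|I_1\setminus J|\le2\varepsilon r.
\]
For $j\notin J$, we have $\psi_\gamma(q^{j+1}\theta)=y_j^{-1/2}$. So \eqref{H4} and the inequality between the arithmetic and geometric means give
\[
 \prod_{j\in B}y_j^2\ge\Big(\frac{|B|}{4|I_\tau|}\Big)^{4|B|}\qquad\text{for }\;\emptyset\ne B\subset I_\tau\setminus J.
\]
Recall that $|I_1|\le r$ and $|I_0|\le Hr$. For $A\ge4$, the function $x\log(A/x)$ increases on $(0,1]$. By \eqref{C1} and \eqref{C2},
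\[
 \prod_{j\in B_1\cup B_2}y_j^2\ge\exp\big(-4\delta r\log(4/\delta)-8\varepsilon r\log(2H/\varepsilon)\big)\ge\exp(-r/10).
\]
Hence all positions of $B_1\cup B_2$ are blue with probability at least $q^{-(r-r_0)}\exp(-r/10)$. In that case $\mathcal A$ occurs. Together with \eqref{L5}, this gives
\begin{equation}\label{L6}
 \bP(\mathcal A)\ge q^{-r}\exp(r_0/2-r/10).
\end{equation}

The events on the left of \eqref{L3} and \eqref{L4} are independent. By \eqref{L6}, the quantity \eqref{L1} is therefore at least $\|q^m\theta\|^2\exp(r_0/2-3r/20)$. Since $r_0\ge0.999\,r$, we get \eqref{L0}. \qed

\bigskip\noindent
{\bf 2.5. End of the proof of Theorem 1.}

\medskip
Let $q=q_i$, and let $p$ be another of the bases. We use two coordinates of $\bz_n$ in base $q$ and one coordinate $x'_n$ in base $p$.

Let $c'$ be a linear combination of the first $R$ rows of the matrix of $x'_n$, with coefficients not all zero. Then $v(n)=w_{c'}(n)=\chi(x'_n)$, where $\chi$ has modulus one and mean zero, and is constant on each of the $p^R$ intervals $[ap^{-R},(a+1)p^{-R})$. If $c'=0$ for some such combination, then
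\[
 N=\sum_{n<N}\chi(x'_n)\le p^RND_N,
\]
and the theorem holds. So we may assume that the rows are linearly independent.

Take $R$ from Lemma 3, for the constants $\gamma,H,t$ of \S2.3. The matrix formed by the first $R$ rows has $R$ independent columns. Hence some combination $c'$ of these rows has at least $R$ nonzero entries. We fix $c'$, and we fix $K$ such that $R$ of these entries lie in $[0,K)$.

Let $E$ be a large integer and $m=HE$. Let $L$ be the least integer with $p^L\ge q^m$, and put $N_E=pq^{2m}\ge q^mp^L$. We claim that
\begin{equation}\label{E1}
 \Delta(N_E)\ge\exp(E/(2Q))\qquad\text{for all sufficiently large }E.
\end{equation}

Let $k=k_1+k_2\le m$. The space $V(k_1,k_2;k)$ is the set of those $n<q^k$ for which $\bz_n$ lies in a certain box of volume $q^{-k}$. So it has at most $1+\Delta(N_E)$ elements. If \eqref{C4} fails, then $1+\Delta(N_E)\ge2^{E/Q}$, and \eqref{E1} follows.

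Now let \eqref{C4} hold. Take $V=V(k_1,k_2;m)$ and $I_1,\dots,I_t$ from Lemma 4, and let $I_0=[0,m)$. Let $f$ be the indicator function of a coset $x+V$. For $n<q^m$, the $q$-ary digit vector of $yq^m+n$ is the sum of the digit vectors of $yq^m$ and $n$. So, for fixed $y$, the condition $n\in x+V$ says exactly that the first $k_1$ and $k_2$ digits of our two base $q$ coordinates of $\bz_{yq^m+n}$ take prescribed values. We split the sum
\[
 \sum_{n\in I}f(n)\,v(yq^m+n)
\]
according to the $p^R$ intervals on which $\chi$ is constant. It becomes a combination of the counting functions of $p^R$ boxes of equal volume. The volume terms cancel, because $\chi$ has mean zero. Hence Lemma 1 applies with $X=2p^R\Delta(N_E)$.

We average the conclusion of Lemma 1 over $x\in\FF_q^m$. For large $E$ we have $L\ge K$ and $m\ge p^K$, so Lemmas 3 and 5 give
\[
 16p^{2R}\Delta(N_E)^2\ge\sum_b\nu(b)\,q^{-m}\sum_x\Big|\sum_{n\in x+V}e(nb/p^L)\Big|^2\ge\frac{\exp(E/3)}{8p^{2K}}.
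\]
Since $R$ and $K$ do not depend on $E$, and $Q>3$, this proves \eqref{E1}.

Given a large $N$, we take the largest $E$ with $N_E\le N$. Then $E\sim\log N/(2H\log q)$. Since $\Delta$ is non-decreasing, Theorem 1 follows with $c_0=1/(5HQ)$. \qed

\medskip
The Corollary follows from Theorem 1 and the two classical constructions recalled in \S1.

\bigskip\noindent
{\bf 2.6. Proof of Theorem 2.}

\medskip
From now on the matrices are random. The assumption made after \eqref{I1} holds almost surely. The implied constants depend only on the bases and on $d$, and $N\ge2$. The next lemma is an inequality of Erd\H{o}s--Tur\'an--Koksma type (cf.\ [He]), taken in the mean.

\bigskip\noindent
{\bf Lemma 6.} {\it We have $\bE\,\Delta(N)\ll M(N)\log^dN$.}

\medskip\noindent
{\bf Proof.} In each coordinate with base $q$, we round the endpoints of a box inwards and outwards to multiples of $q^{-k}$, where $k=\lceil\log_qN\rceil$. The volumes of the two resulting boxes differ by at most $2d/N$. So it suffices to consider rounded boxes, at the cost of adding $2d$ to $\Delta(N)$.

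A rounded interval is a disjoint union of elementary intervals $[aq^{-j},(a+1)q^{-j})$, $0\le j\le k$, with at most $2q$ intervals of each length. Hence a rounded box is a disjoint union of elementary boxes of $O(\log^dN)$ shapes, with $O(1)$ boxes of each shape.

Fix a shape, of volume $\upsilon$. We expand the indicator function of a box of this shape in the $1/\upsilon$ characters of the prescribed digits. All coefficients have modulus $\upsilon$, and the trivial character gives the volume term. The value of a nontrivial character at $\bz_n$ is $\prod_{i\in S}w_{c^{[i]}}(n)$, where $S\ne\emptyset$ and each $c^{[i]}$ is a fixed nontrivial combination of rows in base $q_i$. These $c^{[i]}$ are independent and uniformly distributed. Thus the counting errors for all boxes of this shape and all $N'\le N$ are bounded by the single quantity $\upsilon\sum T_N$, where the sum is over the nontrivial characters. Its expectation is at most $M(N)$. Summing over the shapes, we obtain the lemma. \qed

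\bigskip
For the lower bound, we look for a large value of $T_N$ among many characters. A similar passage from an $L_1$ norm to a metric lower bound was used in [AHL] for Kronecker sequences along the Thue--Morse integers.

\bigskip\noindent
{\bf Lemma 7.} {\it With probability $1-O(\log^{-2}N)$, we have $\Delta(N)\gg M(N)\log^{-3l}N$.}

\medskip\noindent
{\bf Proof.} We number the bases so that the maximum in \eqref{I2} is attained at $S=\{1,\dots,s\}$. Let $G_i(c^{[1]},\dots,c^{[i]})$ be the average of $T_N$ over $c^{[i+1]},\dots,c^{[s]}$. Then $G_0=M(N)$, $G_s=T_N$ and $1\le G_i\le N$. Put $\ell=\lfloor\log_2N\rfloor+1$.

We choose $c^{[1]},\dots,c^{[s]}$ in turn, using one matrix in base $q_i$ at step $i$. Suppose that $c^{[1]},\dots,c^{[i-1]}$ have been chosen, and condition on the matrices used so far. The function $G(c)=G_i(c^{[1]},\dots,c^{[i-1]},c)$ has mean $G_{i-1}$. Splitting $[1,N]$ into $\ell$ dyadic ranges, we find $u$ such that
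\[
 uP\ge G_{i-1}/(2\ell),\qquad\text{where }\;P=\bP_c\big(G(c)\ge u\big).
\]
Let $k_i\ge1$ be the least integer with $(q_i^{k_i}-1)/(q_i-1)\ge\ell^2/P$. Then $q_i^{k_i}\le q_i^2\ell^2/P$.

Consider the combinations of the first $k_i$ rows of our matrix whose first nonzero coefficient is $1$. There are at least $\ell^2/P$ of them. They are uniformly distributed and pairwise independent, since no two of their coefficient vectors are proportional. By Chebyshev's inequality, with probability at least $1-\ell^{-2}$ one of them satisfies $G(c)\ge u$. We take the first such combination as $c^{[i]}$. Then
\[
 q_i^{-k_i}G_i\ge G_{i-1}/(2q_i^2\ell^3).
\]

With probability at least $1-s\ell^{-2}$, all $s$ steps succeed. In that case
\[
 T_N(c^{[1]},\dots,c^{[s]})\prod_{i\le s}q_i^{-k_i}\gg M(N)\,\ell^{-3s}.
\]
On the other hand, $\prod_iw_{c^{[i]}}(n)=\chi(\bz_n)$, where $\chi$ has modulus one and mean zero, and is constant on each of $\prod_iq_i^{k_i}$ boxes which partition $[0,1)^d$. So the left side is at most $\Delta(N)$. \qed

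\bigskip
The function $M$ is non-decreasing, and $1\le M(N)\le N$. We divide the integers $N\ge2$ into maximal intervals on which both $\lfloor\log_2N\rfloor$ and $\lfloor\log_2M(N)\rfloor$ are constant. On the $j$-th interval, we have $2\log_2N\ge j$. Hence the sum of $\log^{-2}N$ over the endpoints of these intervals converges.

By Lemma 6, Markov's inequality, Lemma 7 and the Borel--Cantelli lemma, almost surely both bounds of Theorem 2 hold at all sufficiently large endpoints. Within each interval, $N$ and $M(N)$ change by a factor of at most $2$, and $\Delta$ is non-decreasing. So the bounds hold for all sufficiently large $N$. \qed

\bigskip\noindent
{\bf 2.7. Proof of Theorem 3.}

\medskip
\textsf{Upper bounds.} For distinct $n$, the random variables $\prod_{i\in S}w_{c^{[i]}}(n)$ are orthonormal. The Rademacher--Menshov inequality gives $\bE T_N^2\ll N\log^2N$. Hence $\beta\le1/2$.

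Let $m_i=\lceil\log_{q_i}N\rceil$ and $P=\prod_{i\in S}q_i^{m_i}\ge N$. We expand each $w_{c^{[i]}}$ modulo $q_i^{m_i}$ as in \eqref{B3}, with coefficients $\hat w_i(b_i)$. Summing the geometric progressions, we get
\[
 T_N\le\sum_{(b_i)}\;\prod_{i\in S}|\hat w_i(b_i)|\;\min\Big(N,\Big\|\sum_{i\in S}b_iq_i^{-m_i}\Big\|^{-1}\Big).
\]
By \eqref{B3} and Lemma 8,
\[
 \bE|\hat w_i(b_i)|\le q_i^{-m_i}(\max\varphi_{q_i})^{m_i}\ll q_i^{-m_i}N^{\omega(q_i)}.
\]
By the Chinese Remainder Theorem, $\sum_ib_iq_i^{-m_i}$ takes each value $b/P$ modulo $1$ exactly once. Since $\sum_{b\bmod P}\min(N,\|b/P\|^{-1})\ll P\log N$, we obtain
\[
 M(N)\ll N^{\omega(q_1)+\dots+\omega(q_l)}\log N.
\]

\textsf{Lower bounds.} Let $q=q_i$, $p=q_j$ and $S=\{i,j\}$. Let $c$ and $c'$ be independent random rows in bases $q$ and $p$. We put
\[
 F_c(\theta)=\sum_{n<q^m}w_c(n)e(n\theta),\qquad\text{so that}\qquad
 \bE|F_c(\theta)|=\prod_{k<m}\varphi_q(q^k\theta).
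\]
Let $L$ be the least integer with $p^L\ge q^m$.

First take $N=pq^{2m}$. For $n<q^m$, we have $w_c(yq^m+n)=w_c(yq^m)w_c(n)$. So Lemma 1 applies with $f=w_c$, $v=w_{c'}$ and $X=2T_N(c,c')$. Since $\nu$ is a probability measure, the Cauchy--Schwarz inequality gives
\[
 4T_N(c,c')\ge\sum_b\nu(b)\,|F_c(b/p^L)|.
\]
By \eqref{B1} and \eqref{B3}, $\bE\,\nu(b)=p^{-L}$. Multiplication by $q$ permutes the residues modulo $p^L$. Taking expectations and using Jensen's inequality, we get
\[
 4M(pq^{2m})\ge p^{-L}\sum_b\prod_{k<m}\varphi_q(q^kb/p^L)\ge\exp\Big(m\,p^{-L}\sum_b\log\varphi_q(b/p^L)\Big).
\]
The function $\log\varphi_q$ is continuous, so its Riemann sums tend to $\kappa(q)\log q$. As $M$ is non-decreasing, it follows that $\beta\ge\kappa(q)/2$.

Now take $N=q^m$. We expand $e(n\theta)$ by \eqref{B2} in base $p$, with $L$ digits. This gives
\[
 |F_c(\theta)|\le\sum_{c'\in\FF_p^L}|\alpha_{c'}(\theta)|\;T_N(c,c').
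\]
For every $1$-periodic function $G\ge0$ and every $a$,
\[
 \int_0^1|g_p(\theta-a/p)|\,G(p\theta)\,d\theta\le\frac{\max\varphi_p}{p}\int_0^1G(\theta)\,d\theta.
\]
Applying this $L$ times, we get $\int_0^1|\alpha_{c'}|\le p^{-L}(\max\varphi_p)^L$. By Jensen's inequality and Lemma 8,
\[
 N^{\kappa(q)}\le\int_0^1\prod_{k<m}\varphi_q(q^k\theta)\,d\theta\le(\max\varphi_p)^L\,M(N)\ll N^{\omega(p)}M(N).
\]
Hence $\beta\ge\kappa(q)-\omega(p)$, and Theorem 3 is proved. \qed

\bigskip
\begin{center}{\bf Appendix}\end{center}

\noindent
{\bf Lemma 8.} {\it For every prime $q$, we have $1\le\varphi_q(u)\le2+\log q$, $\;\kappa(q)>0$, and
\[
 \frac{\log\log q-\log(2\pi)}{\log q}\le\kappa(q)\le\omega(q).
\]
Moreover, $\kappa(2)>0.17$.}

\medskip\noindent
{\bf Proof.} By \eqref{B1}, $\varphi_q(u)\ge\sum_a|g_q(u+a/q)|^2=1$, with equality only if $qu\in\ZZ$. Hence $\kappa(q)>0$.

Consider the points $u+a/q$ modulo $1$. The two adjacent points which enclose $0$ contribute at most $\sqrt2$ to $\varphi_q(u)$, by \eqref{B1}. On either side, the $k$-th further point is at distance at least $k/q$ from $0$, where $k\le q/2$. Since $|g_q(x)|\le1/(2q\|x\|)$, we get
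\[
 \varphi_q(u)\le\sqrt2+\sum_{1\le k\le q/2}\frac1k\le\sqrt2+1+\log(q/2)\le2+\log q.
\]
In particular, $\kappa(q)\le\omega(q)$.

The $k$-th smallest of the fractional parts of $u+a/q$ is at most $k/q$. By \eqref{B1},
\[
 \varphi_q(u)\ge\frac{|\sin\pi qu|}{\pi}\sum_{k=1}^q\frac1k\ge\frac{|\sin\pi qu|\,\log q}{\pi}.
\]
The mean of $\log|\sin\pi qu|$ is $-\log2$, and the lower bound for $\kappa(q)$ follows.

Finally, $\varphi_2(u)=|\cos\pi u|+|\sin\pi u|$. The mean of its logarithm is $2\mathcal G/\pi-(\log2)/2=0.2365\ldots$, where $\mathcal G$ is Catalan's constant. Thus $\kappa(2)=0.341\ldots$, and in fact $\kappa(2)/2>0.17$, which is the bound quoted in \S1. \qed

\bigskip\noindent
{\bf Bibliography.}

\medskip
[AHL] Aistleitner, C., Hofer, R., Larcher, G., On evil Kronecker sequences and lacunary trigonometric products, Ann. Inst. Fourier 67 (2017), 637--687.

[Ha] Halton, J.H., On the efficiency of certain quasi-random sequences of points in evaluating multi-dimensional integrals, Numer. Math. 2 (1960), 84--90.

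[He] Hellekalek, P., A hybrid inequality of Erd\H{o}s--Tur\'an--Koksma for digital sequences, Monatsh. Math. 173 (2014), 55--66.

[Hof] Hofer, R., On the distribution properties of Niederreiter--Halton sequences, J. Number Theory 129 (2009), 451--463.

[HKLP] Hofer, R., Kritzer, P., Larcher, G., Pillichshammer, F., Distribution properties of generalized van der Corput--Halton sequences and their subsequences, Int. J. Number Theory 5 (2009), 719--746.

[HL] Hofer, R., Larcher, G., On existence and discrepancy of certain digital Niederreiter--Halton sequences, Acta Arith. 141 (2010), 369--394.

[Hos] Host, B., Nombres normaux, entropie, translations, Israel J. Math. 91 (1995), 419--428.

[La] Larcher, G., Discrepancy estimates for sequences: new results and open problems, arXiv:1407.2380.

[Le] Levin, M.B., Temporal central limit theorem for multidimensional adding machine, arXiv preprint, 2020.

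[Ne] Newman, D.J., On the number of binary digits in a multiple of three, Proc. Amer. Math. Soc. 21 (1969), 719--721.

[Ni] Niederreiter, H., Random Number Generation and Quasi-Monte Carlo Methods, SIAM, 1992.

\end{document}
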